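\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{prodthm}{Product Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\bK}{\mathbf K}
\newcommand{\bV}{\mathbf V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
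\newcommand{\fp}{\mathfrak p}
\newcommand{\hh}{\hat h}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Skew-linear self-maps over higher-dimensional bases]{The Dynamical Mordell-Lang Conjecture for skew-linear self-maps over higher-dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a dominant rational self-map of a variety $X$ in characteristic $0$, let $A$ be a square matrix of rational functions on $X$, and let $f(x,y)=(g(x),A(x)y)$. Ghioca and Xie proved the Dynamical Mordell-Lang Conjecture for $f$ when $X=\P^1$ and $\deg g>1$. We prove it for $X$ of any dimension when the dynamical degrees satisfy $\lambda_1(g)>\max\{1,\lambda_2(g)\}$ and the orbit in $X$ is generic. In particular, it holds for all orbits and all subvarieties when $g$ is a H\'enon map. We also prove it over a large class of isogenies, which includes multiplication by $m\ge 2$ on any abelian variety. The proofs use heights in place of $p$-adic interpolation.
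\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

Unless another field is named, we work over an algebraically closed field $k$ of characteristic $0$. A subset of $\N_0=\{0,1,\dots\}$ is \emph{eventually periodic}, with period $\omega\ge1$, if it differs by a finite set from a union of residue classes modulo $\omega$. These sets are the finite unions of arithmetic progressions and singletons.

Let $X$ be an irreducible projective variety of dimension $d$ with a very ample divisor $L$, and let $g:X\dra X$ be dominant. Put $\deg_i(g^n):=((g^n)^*L)^i\cdot L^{d-i}$, computed on the graph of $g^n$. The \emph{dynamical degrees} $\lambda_i(g):=\lim_n\deg_i(g^n)^{1/n}$ are birational invariants and form a log-concave sequence (see \cite{Dang}). We put $\lambda_2(g):=0$ if $d=1$. A sequence of points of $X$, such as an orbit $\OO_g(x)$, is \emph{generic} if each proper closed subset contains its $n$-th term for only finitely many $n$.

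As in \cite{GX}, a \emph{skew-linear self-map over $(X,g)$} is a map
$$f:X\times\A^N\dra X\times\A^N,\qquad f(x,y)=(g(x),A(x)y),$$
where $A$ is an $N\times N$ matrix over $k(X)$, possibly singular. A point $\alpha=(x,y)$ has a \emph{well-defined orbit} if $g$ and $A$ are regular at every $g^n(x)$. We then say that $(f,\alpha)$ has the \emph{DML property} if $\{n\colon f^n(\alpha)\in Y\}$ is eventually periodic for every closed $Y\subseteq X\times\A^N$.

\subsection{The Dynamical Mordell-Lang Conjecture}

The conjecture of Ghioca and Tucker \cite{GT} asserts that in characteristic $0$ the set of times at which an orbit visits a subvariety is eventually periodic. It is known for \'etale endomorphisms of quasiprojective varieties \cite{BGT} and for endomorphisms of $\A^2_{\overline\Q}$ \cite{XieA2}. More recent cases include certain split maps \cite{XY,XYZ} and endomorphisms of $\mathbb G_m\times\A^1$ \cite{Hu}.

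Ghioca and Xie \cite[Theorem 1.2]{GX} proved the conjecture for skew-linear self-maps over $(\P^1,g)$ with $\deg g>1$. They find a prime modulo which the orbit in the base eventually avoids the points where $A$ degenerates, and then interpolate the orbit $p$-adically. In higher dimension this approach breaks down. For instance, let $g$ be a H\'enon map and let $\det A$ vanish at $g^{-1}(x)$. Modulo any prime of good reduction the orbit of $x$ is purely periodic, so it returns to $\{\det A=0\}$ infinitely often. This is the obstruction met in \cite[Remark 3.5]{GX} for $g(x)=x+1$.

\subsection{Our results}

Our first theorem (proven in Section~\ref{sec:1}) allows a base of any dimension.

\begin{thm}\label{thm:main}
Let $f$ be a skew-linear self-map over $(X,g)$, where $\lambda_1(g)>\max\{1,\lambda_2(g)\}$. If $\alpha=(x,y)$ has a well-defined orbit and $\OO_g(x)$ is generic, then $(f,\alpha)$ has the DML property.
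\end{thm}

For $X=\P^1$ the hypothesis on $g$ reads $\deg g>1$, and every infinite orbit is generic. When $\OO_g(x)$ is finite, the DML property follows from the Skolem-Mahler-Lech theorem. So we recover \cite[Theorem 1.2]{GX}, by a different proof. For a Zariski dense orbit in $X$, genericity is equivalent to the case $N=0$ of the conclusion. It is therefore necessary, and it is automatic for the maps treated in \cite{BGT,XieA2}. This gives, for example, the following result.

\begin{cor}\label{cor:henon}
Let $g$ be an automorphism of an irreducible quasiprojective surface $U$ with $\lambda_1(g)>1$, let $f$ be a skew-linear self-map over $g$, and let $\alpha=(x,y)\in U\times\A^N$ have a well-defined orbit. If $\OO_g(x)$ is Zariski dense, then $(f,\alpha)$ has the DML property. If $U=\A^2$, the density assumption can be dropped.
\end{cor}

The proof of Theorem~\ref{thm:main} gives more. Fix a finitely generated field $K$ over which $f$ and $\alpha$ are defined, and a Moriwaki height $h$ over $K$ attached to a big polarization \cite{Mor}; for a number field this is the Weil height. The \emph{upper arithmetic degree} of $x$ is $\overline\alpha_g(x):=\limsup_n\max\{1,h_L(g^n(x))\}^{1/n}$. A \emph{quotient} of $(X,g,x)$ is a triple $(X',g',x')$ with a dominant map $\pi:X\dra X'$ over $K$ such that $\pi\circ g=g'\circ\pi$ and $x'=\pi(g^n(x))$ for some large $n$.

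\begin{thm}\label{thm:gap}
Let $f$ be a skew-linear self-map over $(X,g)$, and let $\alpha=(x,y)$ have a well-defined orbit with $\OO_g(x)$ generic. Assume that the inequalities
\begin{equation}\label{eq:gap}
\lambda_1(g)^2>\max\{1,\lambda_2(g)\},\qquad \overline\alpha_g(x)>\lambda_2(g)/\lambda_1(g)
\end{equation}
hold for $(X,g,x)$ and for each of its quotients with $0<\dim X'<\dim X$. Then $(f,\alpha)$ has the DML property.
\end{thm}

One always has $\lambda_1^2\ge\lambda_2$, with equality for polarized endomorphisms in dimension at least $2$. Over abelian varieties we can also reach this boundary case (see Section~\ref{sec:2}). The eigenvalues of an isogeny are those of its action on a Tate module.

\begin{thm}\label{thm:ab}
Let $X$ be an abelian variety and let $g:X\to X$ be an isogeny none of whose eigenvalues is a root of unity. Let $f$ be a skew-linear self-map over $(X,g)$ and let $\alpha=(x,y)$ have a well-defined orbit. Assume that
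\begin{itemize}
\item[(a)] all eigenvalues of $g$ are real, or
\item[(b)] $x$ lies in no proper algebraic subgroup of $X$.
\end{itemize}
Then $(f,\alpha)$ has the DML property.
\end{thm}

Thus there is no restriction on $x$ when $g=[m]$ with $|m|\ge2$, or when $X$ is simple. By pulling back $A$ and $Y$, the conclusion passes to finite quotients of these systems, such as the Latt\`es maps of $\P^d$ induced by $[m]$.

The two proofs follow one plan. Suppose that the orbit $(x_n,y_n)$ satisfies a linear relation in $y$ for infinitely many $n$, and pull this relation back by the iterates of $f$. Since $h(y_n)=O(h(x_n))$, a height inequality bounds the complexity of all the resulting spaces of relations. This forces them to come from a smaller base, up to a twist of rank one, and we conclude by induction.

Several ingredients come from earlier work. Xie and Yang \cite{XY} compare speeds of height growth to study the conjecture for split maps. Lemma~\ref{lem:growth} uses Xie's recursive inequality \cite{XieRec} in the manner of \cite{MW,MX}. Estimating heights from an earlier point of the orbit, as in Proposition~\ref{pro:siu}, is an idea used by Matsuzawa \cite{Mat} to bound greatest common divisors. In Section~\ref{sec:2} we use the method of Vojta \cite{Voj} and Faltings \cite{Fal91}, with Bombieri's description of sections by polynomials \cite{Bom} and an averaging over many factors in the spirit of \cite{FW}. See \cite{Dill} for that method with varying factors, and \cite{GCD} for its recent application to greatest common divisors on abelian surfaces. Ultrapowers with a normalized height are familiar from the theory of globally valued fields \cite{GVF}.

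\subsection{Further applications}

Taking for $A$ a companion matrix, we obtain an extension of the Skolem-Mahler-Lech theorem of \cite[Corollary 1.4]{GX}.

\begin{cor}\label{cor:sml}
Let $(X,g,x)$ be as in Theorem~\ref{thm:main}, Corollary~\ref{cor:henon} or Theorem~\ref{thm:ab}, and let $R_0,\dots,R_{N-1}\in k(X)$ be regular along $\OO_g(x)$. If a sequence in $k$ satisfies
$$a_{n+N}=\sum_{i=0}^{N-1}R_i(g^n(x))\,a_{n+i}\qquad(n\ge0),$$
then $\{n\colon a_n=0\}$ is eventually periodic.
\end{cor}

For example, the coefficients may be any polynomials in $t_n$ and $t_{n+1}$, where $t_{n+2}=t_{n+1}^2+c-t_n$.

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:gap}}\label{sec:1}

\subsection{Reduction to a height inequality}\label{sub:red}

This subsection is used again in Section~\ref{sec:2}. Let $K$ and $h$ be as above; we need only the usual height machine and the Northcott property. Let $X$ be a normal, geometrically integral projective variety over $K$ of dimension $d\ge1$, let $g:X\dra X$ be dominant, and let $x\in X(K)$ have a generic orbit. Put $x_n:=g^n(x)$ and $h_n:=\max\{1,h_L(x_n)\}$, so that $h_n\to\infty$.

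We identify sequences in $K$ which agree for large $n$, and write $\sigma$ for the shift. By genericity, $R\mapsto(R(x_n))_n$ embeds $\sK:=K(X)$ in the ring of sequences, and $\sigma R=R\circ g$. Let $K\subseteq\sF\subseteq\sK$ be a $\sigma$-stable field. The \emph{order} of a sequence $a$ over $\sF$ is the dimension of the $\sF$-span of $a,\sigma a,\sigma^2a,\dots$; equivalently, it is the least $N$ for which $a,\dots,\sigma^Na$ are linearly dependent over $\sF$. We call $a$ \emph{$\sF$-recurrent} if its order is finite, and we put $Z(a):=\{n\colon a_n=0\}$.

\begin{lem}\label{lem:sml}
Assume that $Z(a)$ is eventually periodic for every $\sK$-recurrent $a$. Then $(f,\alpha)$ has the DML property whenever the skew-linear self-map $f$ and the point $\alpha=(x,y)$ are defined over $K$ and the orbit is well-defined.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sml}]
Write $f^n(\alpha)=(x_n,y_n)$. Expand the equations of $Y$ in a basis of $k/K$ and dehomogenize them in $x$. For large $n$, the condition $f^n(\alpha)\in Y$ becomes a finite system $P(x_n,y_n)=0$ with $P\in\sK[y]$. The sequences $P(x_n,y_n)$ with $\deg P$ at most a given bound form a $\sigma$-stable $\sK$-vector space of finite dimension, so they are $\sK$-recurrent.
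\end{proof}

All ultrafilters $\sU$ on $\N_0$ below are nonprincipal, and ``almost all $n$'' means all $n$ in a set belonging to $\sU$. We will use the following criterion.

\begin{lem}\label{lem:ultra}
Let $Z\subseteq\N_0$. If every ultrafilter containing $Z$ contains an eventually periodic subset of $Z$, then $Z$ is eventually periodic. The same holds with a prescribed period $\omega$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:ultra}]
Otherwise the sets $Z\setminus P$, with $P\subseteq Z$ eventually periodic (with period $\omega$), have the finite intersection property. An ultrafilter containing them is nonprincipal and contradicts the hypothesis.
\end{proof}

Given $\sU$ and points $y_n\in\P^{N-1}(K)$, consider the spaces of row vectors
$$W(j):=\{\ell\in\sK^N\colon \ell(x_{n-j})\,y_n=0\text{ for almost all }n\}\qquad(j\ge0).$$
We call $W:=W(0)$ the \emph{space of relations} of $(y_n)$ along $\sU$. It is \emph{stable} if $\sigma^jW$ spans $W(j)$ for all $j$. We identify a subspace of $\sK^N$ with its Pl\"ucker point.

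We measure complexity by a function $w:\bigcup_q\P^q(\sK)\to\R_{\ge0}$ with the following properties.
\begin{itemize}
\item[(W1)] If the coordinates of $\varphi$ are the values at $(\varphi_1,\dots,\varphi_s)$ of forms over $K$ of multidegree $(e_1,\dots,e_s)$, then $w(\varphi)\le\sum e_iw(\varphi_i)$.
\item[(W2)] If $w(\varphi)=0$ then $w(\sigma\varphi)=0$. If $w(\varphi)>0$ then $w(\sigma^j\varphi)\to\infty$.
\item[(W3)] For each $N$ there is a constant $C_N$ such that, for all $\sU$ and all $y_n\in\P^{N-1}(K)$ with $h(y_n)=O(h_n)$ whose space of relations $W$ is stable, we have $w(W)\le C_N\lim_\sU h(y_n)/h_n$.
\end{itemize}
By (W1) and (W2), $\sF_w:=\{R\in\sK\colon w(1:R)=0\}$ is a $\sigma$-stable field containing $K$. We say that positive numbers $t_n$ \emph{grow geometrically}, with ratio $\rho>1$, if $t_m\le c\rho^{m-n}t_n$ for some $c$ and all $m\le n$.

\begin{pro}\label{pro:descent}
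Assume that $(h_n)$ grows geometrically and that $w$ satisfies {\rm(W1)--(W3)}. If every $\sF_w$-recurrent sequence of order at most $2^N$ has an eventually periodic zero set, then so does every $\sK$-recurrent sequence of order at most $N$. The same holds with a prescribed period $\omega$.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:descent}]
Let $a\ne0$ have order at most $N$ over $\sK$. After shifting $a$ and decreasing $N$, the vectors $y_n:=(a_n,\dots,a_{n+N-1})^t$ satisfy $y_{n+1}=A(x_n)y_n$ for large $n$, with $A\in\GL_N(\sK)$. For large $n$ we then have $y_n\neq0$, and the projective heights satisfy $h(y_{n+1})\le h(y_n)+O(h_n)$. Geometric growth gives $h(y_n)=O(h_n)$. Let $\sU$ be an ultrafilter containing $Z(a)$.

{\bf Step 1: the spaces of relations have bounded complexity.}
Let $W_j$ be the space of relations of $(y_n)$ along the translated ultrafilter $\sU-j$. The semilinear map $\Phi(\ell):=\sigma(\ell)A$ preserves linear dependence and independence, and
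$$\Phi(\ell)(x_n)\,y_n=\ell(x_{n+1})\,y_{n+1}.$$
So $\Phi(W_j)\subseteq W_{j+1}$. Also $(1,0,\dots,0)\in W_0$. Hence $\dim W_j$ has a constant value $e\ge1$ for $j\ge j_0$, and then $\Phi^i(W_j)$ spans $W_{j+i}$ for all $i$. Since $A$ is invertible, this says that $W_j$ is stable. By (W3), the numbers $w(W_j)$ are bounded.

Let $u_0\in\bigwedge^e\sK^N$ be a Pl\"ucker vector of $W_{j_0}$. Then $u_j:=\Phi^j(u_0)$ is a Pl\"ucker vector of $W_{j_0+j}$. Choose a relation $\sum_{i\in I}c_iu_i=0$ with all $c_i\in\sK^*$ and $\max I$ minimal, so $\max I\le2^N$. Since $\Phi$ preserves independence, $0\in I$; we normalize $c_0=1$. For each $j$, the family $(u_{j+i})_{i\in I}$ is minimally dependent, and its relation has coefficients $\sigma^jc_i$. By Cramer's rule, for $i\neq0$ the coefficient $\sigma^jc_i$ is, up to sign, a quotient of two nonzero minors of this family. This quotient has degree $1$ in $u_j$, degree $-1$ in $u_{j+i}$, and degree $0$ in the other vectors.

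{\bf Step 2: descent to $\sF_w$.}
Consider paths in $\N_0$ with steps $\pm i$, where $i\in I\setminus\{0\}$. Give the step from $j$ to $j+i$ the weight $\sigma^jc_i$, give the reverse step the inverse weight, and multiply weights along paths. Let $R$ be the weight of a closed path. Then $\sigma^jR$ is the weight of its translate by $j$. The degrees found in Step 1 cancel along a closed path, so $\sigma^jR$ is a quotient of two forms in the vectors $u_i$ having the same multidegree, with total degree independent of $j$. By (W1), $w(1:\sigma^jR)$ is bounded. By (W2), $R\in\sF_w$.

Let $m:=\gcd(I)$. There is a path from $0$ to $m$ (take the positive steps first); let $r$ be its weight. Comparing two paths from $0$ to $i$ gives
$$c_i=c_i'\cdot r\,\sigma^m(r)\cdots\sigma^{i-m}(r),\qquad c_i'\in\sF_w^*.$$
Choose an invertible sequence $z$ with $\sigma^mz=rz$. If a sequence $b$ satisfies $\sum c_i\sigma^ib=0$, then $\sum c_i'\sigma^i(zb)=0$. So $Z(b)$ is eventually periodic (with period $\omega$).

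{\bf Step 3: conclusion.}
Complete $y$ to a basis of the solutions of $\sigma y=Ay$ in the ring of sequences. For any members $y^{(2)},\dots,y^{(e)}$ of this basis, the sequence
$$b_n:=\bigl\langle u_0(x_n),\ y_n\wedge y_n^{(2)}\wedge\dots\wedge y_n^{(e)}\bigr\rangle$$
satisfies $\sum c_i\sigma^ib=0$. So the common zero set $Z'$ of these finitely many sequences is eventually periodic (with period $\omega$). For large $n$, we have $n\in Z'$ if and only if the contraction of $u_0(x_n)$ with $y_n$ vanishes. This means that $\ell(x_n)y_n=0$ for every $\ell$ in a fixed basis of $W_{j_0}$. Hence $Z'+j_0\in\sU$. Since $\Phi^{j_0}(1,0,\dots,0)\in W_{j_0}$, all large elements of $Z'+j_0$ lie in $Z(a)$. Lemma~\ref{lem:ultra} finishes the proof.
\end{proof}

\subsection{Two geometric tools}

The first is \emph{Siu's inequality} \cite[Theorem 2.2.15 and Example 2.2.33]{Laz}: for nef $\Q$-divisors $\sN,\sM$ on a projective variety of dimension $q$,
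\begin{equation}\label{eq:siu}
\vol(\sN-\sM)\ge\sN^q-q\,\sN^{q-1}\cdot\sM .
\end{equation}

For the second, let $Y$ be a normal projective variety of dimension $b\ge1$ over an algebraically closed field $\Omega$ of characteristic $0$, with an ample $\Q$-divisor $M$. Weighting each prime divisor by its $M$-degree defines a function field height $\deg_M$ on the projective spaces over $\overline{\Omega(Y)}$. We always write $\xi$ for the hyperplane class of $\P^{N-1}$. If a point of $\P^{N-1}(\overline{\Omega(Y)})$ has closure $C$ in $Y\times\P^{N-1}$, its height is $(\xi\cdot M^{b-1}\cdot C)/\deg(C/Y)$. A subspace and its annihilator have the same height, and this is at most the sum of the heights of the vectors in any basis of the subspace.

\begin{lem}\label{lem:span}
Let $V\subseteq Y\times\P^{N-1}$ be irreducible and dominate $Y$, with generic fiber of dimension $r$ and degree $\delta$. Then the points of height at most $(\xi^{r+1}\cdot M^{b-1}\cdot V)/\delta$ are Zariski dense in the geometric generic fiber.
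\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $V'\subsetneq V$ be closed. Cutting $V$ by $r$ general hyperplanes of $\P^{N-1}$ gives an effective $b$-cycle of degree $\delta$ over $Y$ with no component in $V'$. Each component has nonnegative intersection with $\xi\cdot M^{b-1}$. By averaging, some component dominating $Y$ has height at most the stated bound. Conjugate points have equal heights, so the lemma follows.
\end{proof}

\subsection{The height inequality}

{\bf In this subsection we keep the setting of Subsection~\ref{sub:red} and assume \eqref{eq:gap} for $(X,g,x)$.} We write $\lambda_i:=\lambda_i(g)$.

\begin{lem}\label{lem:growth}
The sequences $(h_n)$ and $(\deg_1(g^n))$ grow geometrically with a ratio $\rho>\max\{1,\lambda_2/\lambda_1\}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Xie \cite[Section 3]{XieRec} proved that for $0<\zeta<1$ and all large $l$, the class
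$$(g^{2l})^*L+\lambda_2^{\,l}L-(\zeta\lambda_1)^l(g^l)^*L$$
is big on a birational model of $X$ (see also \cite[proof of Theorem 3.1]{MX}). Choose $\rho\in(1,\lambda_1)$ so close to $\lambda_1$ that $\beta:=\lambda_2/\rho$ is less than both $\rho$ and $\overline\alpha_g(x)$. Choose $\zeta$ and a large $l$ with $(\zeta\lambda_1)^l>\rho^l+\beta^l$.

Let $t_n$ be either of our sequences. For large $n$ we have
$$t_{n+2l}+\rho^l\beta^lt_n\ge(\rho^l+\beta^l)\,t_{n+l}.$$
For degrees, pull the big class back by $g^n$ and intersect with $L^{d-1}$. For heights, use that its height is bounded below on a dense open set, that the orbit is generic, and that $h_n\to\infty$.

So $s_n:=t_n-\beta^lt_{n-l}$ satisfies $s_{n+l}\ge\rho^ls_n$ for large $n$. Since $\limsup t_n^{1/n}>\beta$, there is a large $n_0$ with $s_{n_0}>0$. For $n>n_0$ congruent to $n_0$ modulo $l$, we get
$$s_n\le t_n=s_n+\beta^ls_{n-l}+\dots+\beta^{n-n_0}t_{n_0}=O(s_n).$$
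Thus $t_n$ grows geometrically with ratio $\rho$ on this progression. The bound $t_{n+1}=O(t_n)$ extends this to all $n$.
\end{proof}

For $\varphi\in\P^q(\sK)$, define
$$w(\varphi):=\limsup_{n\to\infty}\frac{\deg_L(\sigma^n\varphi)}{\deg_1(g^n)}.$$
Then (W1) holds. The embedding of $X$ given by $L$ has $w=1$, so $w$ is finite. Property (W2) follows from Lemma~\ref{lem:growth} and the bound $\deg_1(g^{n+1})=O(\deg_1(g^n))$. We now prove (W3).

\begin{pro}\label{pro:siu}
If the space of relations $W$ of $y_n\in\P^{N-1}(K)$ along $\sU$ is stable, then $w(W)\le N^2\lim_\sU h(y_n)/h_n$.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:siu}]
Let $V_j\subseteq X\times\P^{N-1}$ be the smallest closed set containing $(x_{n-j},y_n)$ for almost all $n$. It is geometrically irreducible and dominates $X$, and almost all these points avoid any given proper closed subset of $V_j$. The map $g^j\times\mathrm{id}:V_j\dra V_0$ is dominant and generically finite, so all $V_j$ have the same dimension $d+r$. Let $\delta_j$ be the degree of the generic fiber of $V_j\to X$. By stability, the linear forms vanishing on this fiber are spanned by $\sigma^jW$. Lemma~\ref{lem:span} therefore gives
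\begin{equation}\label{eq:lower}
\xi^{r+1}\cdot L^{d-1}\cdot V_j\ \ge\ \delta_j\deg_L(\sigma^jW)/N.
\end{equation}

Let $\Gamma_j$ be the graph of $g^j$, with its nef classes $L$ and $L_j:=(g^j)^*L$, and let $\widetilde V_j\subseteq\Gamma_j\times\P^{N-1}$ be the strict transform of $V_j$. Suppose that $V_0$ is cut out by forms of bidegree $(a,b)$. Then $\widetilde V_j$ is a component of the base locus of a linear subsystem of $|aL_j+b\xi|$. We can reach it from $\Gamma_j\times\P^{N-1}$ in $N-1-r$ steps, each time cutting properly with a member of this system and keeping one component. So its intersection numbers with nef classes are at most those of $(aL_j+b\xi)^{N-1-r}$. In particular, with $C$ independent of $j$,
\begin{equation}\label{eq:upper}
\xi^{r+i}\cdot L^{d-1-i}\cdot L_j\cdot\widetilde V_j\le C\deg_{i+1}(g^j)\qquad(1\le i\le d-1).
\end{equation}
For $i=0$ the left side equals $\delta_j\deg_1(g^j)$.

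Fix a rational $\tau$ with $\lambda_2/\lambda_1<\tau<\rho$, and put $\sN_j:=\xi+\tau^jL$. Log-concavity gives $\lambda_{i+1}\le\lambda_1(\lambda_2/\lambda_1)^i$, so $\tau^{-ij}\deg_{i+1}(g^j)=o(\deg_1(g^j))$ for $i\ge1$. From \eqref{eq:lower} and \eqref{eq:upper} we obtain, on $\widetilde V_j$,
\begin{align*}
\sN_j^{d+r}&\ge\binom{d+r}{r+1}\tau^{j(d-1)}\delta_j\,\frac{\deg_L(\sigma^jW)}{N},\\
(d+r)\,\sN_j^{d+r-1}\cdot L_j&=\binom{d+r}{r+1}\tau^{j(d-1)}\delta_j\,(r+1+o(1))\deg_1(g^j).
\end{align*}
Let $\eps$ be rational with $0<\eps<w(W)/N^2$. Since $r+1\le N$, inequality \eqref{eq:siu} shows that $\sN_j-\eps L_j$ is big on $\widetilde V_j$ for infinitely many $j$. For each such $j$ and almost all $n$,
$$h(y_n)+\tau^jh_{n-j}\ge\eps h_n-O_j(1).$$
By Lemma~\ref{lem:growth}, $\lim_\sU h(y_n)/h_n\ge\eps-c(\tau/\rho)^j$. Now let $j\to\infty$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
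We may normalize $X$, since a generic orbit eventually lies in the normal locus. By Lemma~\ref{lem:sml}, it suffices to show that $\sK$-recurrent sequences have eventually periodic zero sets. We use induction on $d$. By Lemma~\ref{lem:growth} and Propositions~\ref{pro:descent} and \ref{pro:siu}, it is enough to treat $\sF_w$-recurrent sequences.

The function field height of a root of a polynomial is at most the height of the polynomial, so $\sF_w$ is algebraically closed in $\sK$. Also $\sF_w\neq\sK$, because $w$ does not vanish identically. If $\sF_w=K$, we apply the Skolem-Mahler-Lech theorem. Otherwise $\sF_w$ is the function field of a quotient $X'$ with $0<\dim X'<d$. The orbit in $X'$ is generic, and quotients of $X'$ are quotients of $X$. So the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\overline\alpha_g(x)\ge1$, the inequalities \eqref{eq:gap} hold. Suppose that $\pi:X\dra X'$ is a quotient with $0<\dim X'<d$. The product formula \cite{DN,Dang} states that $\lambda_p(g)=\max_i\lambda_i(g')\lambda_{p-i}(g|\pi)$, where the $\lambda_j(g|\pi)\ge1$ are the relative dynamical degrees. It gives
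$$\lambda_2(g)\ge\lambda_1(g')\lambda_1(g|\pi)\ge\max\{\lambda_1(g'),\lambda_1(g|\pi)\}=\lambda_1(g),$$
a contradiction. So there is no such quotient, and Theorem~\ref{thm:gap} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:henon}]
Here $\lambda_2(g)=1$, and a dense orbit is generic by \cite{BGT}. An automorphism of $\A^2$ with $\lambda_1>1$ is conjugate to a composition of H\'enon maps, so it has no periodic curve \cite[Proposition 4.2]{BS}. Each of its orbits is therefore dense or finite.
\end{proof}

\section{Proof of Theorem~\ref{thm:ab}}\label{sec:2}

\subsection{A height inequality on abelian varieties}

{\bf Until Subsection~\ref{sub:gen}, $K$ is a number field.} Let $X$ be an abelian variety over $K$ of dimension $d\ge1$. For $D\in\NS(X)_\R$, let $\hh_D$ be the quadratic part of the N\'eron-Tate height. It is a quadratic form on the finite-dimensional space $X(K)\otimes\R$, and it is nonnegative if $D$ is nef, in particular if $D$ is effective. For $\varphi\in\P^q(K(X))$, let $[\varphi]\in\NS(X)$ be the class of the linear system without fixed components that defines $\varphi$.

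\begin{pro}\label{pro:ab}
Let $x_n\in X(K)$ be a generic sequence and put $h_n:=\max\{1,h_L(x_n)\}$. Let $y_n\in\P^{N-1}(K)$ satisfy $h(y_n)=O(h_n)$, and let $W$ be its space of relations along $\sU$. Then
$$\lim_\sU\frac{\hh_{[W]}(x_n)}{h_n}\le dN^2\lim_\sU\frac{h(y_n)}{h_n}.$$
\end{pro}

A finite extension of $K$ changes $W$ only by extension of scalars. So, in proving this, we may assume that all abelian subvarieties of $X$ are defined over $K$.

Let $p_n$ be the power of $2$ with $p_n^2\le h_n<4p_n^2$, and let $\bK$ be the ultrapower of $K$ along $\sU$. For $\mathbf z=(z_n)\in\P^q(\bK)$ put $\|\mathbf z\|:=\lim_\sU h(z_n)/p_n^2$. Then
$$F:=\{t\in\bK\colon\|(1:t)\|=0\}$$
is a field which contains $K$ and is algebraically closed in $\bK$. The \emph{locus} of a $\bK$-point is the smallest closed subvariety over $F$ containing it; it is geometrically integral. For $\bx=(x_n)$ with $\|\bx\|<\infty$, put
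$$u(\bx):=\lim_\sU x_n/p_n\in X(K)\otimes\R.$$
Then $\hh_L(u(\bx))=\|\bx\|$, so $u(\bx)=0$ if and only if $\bx\in X(F)$.

In the next lemma $X$ may be any abelian variety over $K$. A subscript $i$ on a divisor class denotes pull-back from the $i$-th factor.

\begin{lem}\label{lem:vojta}
Let $(\bx,\by)\in(X\times\P^{N-1})(\bK)$ with $\|\bx\|,\|\by\|<\infty$. Let $V$ be its locus, assume that $v:=\dim V\ge1$, and put $u:=u(\bx)$. Let $m\ge2$, let $\Theta',\Theta''$ be nef $\Q$-divisors on $X^m$, and put $\sN:=\xi_1+\dots+\xi_m+\Theta'$. If
\begin{equation}\label{eq:cond}
\sN^{mv}>mv\,\sN^{mv-1}\cdot\Theta''\quad\text{on }V^m,
\end{equation}
then $\hh_{\Theta''}(u,\dots,u)\le m\|\by\|+\hh_{\Theta'}(u,\dots,u)$.
\end{lem}

The proof uses Faltings' Product Theorem \cite{Fal91}. Consider $m$ blocks of $v$ variables, and positive integers $e_1,\dots,e_m$. A monomial with exponent $\kappa=(\kappa_1,\dots,\kappa_m)$ has \emph{weight} $\sum|\kappa_i|/e_i$. The \emph{index} of a power series is the least weight of a monomial occurring in it.

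\begin{prodthm}
Given $m,v$ and $\eps>0$, there is $c$ with the following property. Let $G\ne0$ be a polynomial over $K$ of degree at most $e_i$ in the $i$-th block, where $e_i/e_{i+1}\ge c$. Suppose that its Taylor expansion at $(z_1,\dots,z_m)\in(K^v)^m$ has index greater than $\eps$. Then some $z_i$ is a zero of a nonzero polynomial over $K$ of degree at most $c$ and height at most $c\,(h(G)+e_1)/e_i$.
\end{prodthm}

This follows from the explicit versions in \cite{Ev,Rem}. They place the point in a proper product subvariety of $(\P^v)^m$, defined over an extension of bounded degree, whose factors satisfy bounds of this shape. One then specializes the Chow form of a proper factor and takes the norm to $K$.

\begin{proof}[Proof of Lemma~\ref{lem:vojta}]
Take $L$ symmetric and so ample that doubling is given on $X$ by quartic forms without common zeros. Choose positive integers $a,b$ such that
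$$a(\Theta'-\Theta'')\equiv b(L_1+\dots+L_m)-\Theta$$
with $\Theta$ very ample, and let $\iota:X^m\to\P^q$ be the embedding given by $\Theta$. We must show that
\begin{equation}\label{eq:goal}
\hh_\Theta(u,\dots,u)\le m\,(a\|\by\|+b\|\bx\|).
\end{equation}

{\bf Step 1: choice of points.}
Write $F(\bx,\by)=F(t,\theta)$, where $t=(t_1,\dots,t_v)$ is a transcendence basis and $\theta$ is integral over $F[t]$. The minimal polynomial $\phi(t,T)$ of $\theta$ is monic in $T$ and absolutely irreducible. Choose homogeneous coordinates for $\bx$ and $\by$ that are polynomials in $(t,\theta)$ over $F$; we call them the coordinate polynomials.

These data spread out over a geometrically integral $K$-variety, and for almost all $n$ they specialize to data over $K$. Thus we have an absolutely irreducible polynomial $\phi_n$ and a dominant map from $\{\phi_n=0\}$ to a $v$-dimensional variety $V_n\subseteq X\times\P^{N-1}$. This map sends a point $(t(n),\theta(n))$, at which $\partial\phi_n/\partial T\neq0$, to $(x_n,y_n)$. The $V_n$ are members of one flat family over a geometrically connected base. So, for a fixed embedding $K\subset\C$, they have the same homology class, and this class computes the intersection numbers of $V$.

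Fix $\eps\in(0,1)$. A number $\eta\in(0,\eps)$, depending on $\eps$, is chosen in Step 3. Choose $n_1,\dots,n_m$ from a suitable set in $\sU$, with $p_{n_1}$ and all $p_{n_{i+1}}/p_{n_i}$ large in terms of $\eps$ and $\eta$. We may arrange that, for $n=n_i$:
\begin{itemize}
\item $1\le\eta p_n^2$, and the coefficients of $\phi_n$ and of the coordinate polynomials have height at most $\eta p_n^2$;
\item $t(n)$ and $\theta(n)$ have height at most $Cp_n^2$;
\item $x_n/p_n$ is within $\eps$ of $u$, and $h(y_n)\le(\|\by\|+\eps)p_n^2$.
\end{itemize}
Here and below, $C$ denotes positive constants independent of $\eps$, $\eta$, the $n_i$, and the integer $e$ of Step 2. Put
$$s_i:=p_{n_m}/p_{n_i},\qquad d_i:=s_i^2,\qquad H:=p_{n_m}^2,\qquad\bV:=V_{n_1}\times\dots\times V_{n_m}.$$
Then $d_ip_{n_i}^2=H$ and $d_i\le\eta H$. Let $[s]:=[s_1]\times\dots\times[s_m]$ act on $X^m$.

{\bf Step 2: an auxiliary section.}
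Consider the endomorphism of $X\times\P^{N-1}$ which is $[s_i]$ on $X$ and raises the coordinates of $\P^{N-1}$ to the power $d_i$. By the K\"unneth formula it acts on $H_{2v}$ as multiplication by $d_i^v$. The product of these $m$ endomorphisms pulls $a(\sN-\Theta'')$ back to $\sP-[s]^*\Theta$, where $\sP:=\sum d_i(a\xi_i+bL_i)$. So \eqref{eq:cond} and \eqref{eq:siu} give, for arbitrarily large $e$,
\begin{equation}\label{eq:dim}
h^0\bigl(\bV,e(\sP-[s]^*\Theta)\bigr)\ge C^{-1}\prod(ed_i)^v,\qquad h^0(\bV,e\sP)\le C\prod(ed_i)^v.
\end{equation}
We take $e$ large in terms of all previous choices. In particular, $H^0(\bV,e\sP)$ has a basis of monomials in the homogeneous coordinates.

Since the $s_i$ are powers of $2$, the map $\iota\circ[s]$ is given near $(x_{n_1},\dots,x_{n_m})$ by forms $Q_0,\dots,Q_q$ obtained by substituting iterates of the doubling formulas into one of finitely many fixed tuples of forms. They have degree at most $Cd_i$ in the $i$-th factor and joint height at most $Cd_1$. We may assume that $Q_0$ does not vanish at this point.

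Multiply a section of $e(\sP-[s]^*\Theta)$ by the $e$-th powers of the coordinates of $\iota\circ[s]$. This embeds the first space in \eqref{eq:dim} in the space of tuples $P=(P_0,\dots,P_q)$ of sections of $e\sP$ with
\begin{equation}\label{eq:system}
P_\mu Q_0^e=P_0Q_\mu^e\quad\text{on }\bV\qquad(1\le\mu\le q).
\end{equation}
After substituting the coordinate polynomials, these become equations in the domain
$$\sR:=\bigotimes_{i=1}^mK[t^{(i)},T_i]/(\phi_{n_i}),$$
which is free of rank at most $C$ over $K[t^{(1)},\dots,t^{(m)}]$. Expanding them takes at most $Ced_i$ multiplications by coordinate polynomials and steps of division by $\phi_{n_i}$ in the $i$-th factor. The Gauss norms and the archimedean $\ell^1$-norms are submultiplicative. Hence \eqref{eq:system} is a linear system in the coefficients of $P$, each equation having height at most $Ce\sum d_i\eta p_{n_i}^2\le Ce\eta H$.

By \eqref{eq:dim}, the number of unknowns is at most $C$ times the dimension of the space of solutions. Siegel's lemma \cite[Section 2.9]{BG} gives a solution $P\neq0$ with $h(P)\le Ce\eta H$. By \eqref{eq:system}, $P_0\ne0$ in $\sR$.

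{\bf Step 3: the index is small.}
Let $G\in K[t^{(1)},\dots,t^{(m)}]$ be the norm of $P_0$. It is nonzero, and it is divisible by $P_0$ in $\sR$. It has height at most $Ce\eta H$ and degree at most $e_i:=C_0ed_i$ in $t^{(i)}$, for an integer constant $C_0$. Suppose that its index at $(t(n_1),\dots,t(n_m))$ exceeds $\eps$. By the Product Theorem, some $t(n_i)$ is a zero of a nonzero polynomial over $K$ of degree at most $c$ and height at most $cC\eta p_{n_i}^2$, where $c=c(m,v,\eps)$.

However, there is $\eta_0>0$ such that, for almost all $n$, no nonzero polynomial over $K$ of degree at most $c$ and height at most $\eta_0p_n^2$ vanishes at $t(n)$. Otherwise the vanishing polynomials of least height would define an algebraic relation for $t$ over $F$. We choose $\eta<\eta_0/(cC)$ and take the $n_i$ among these $n$. Then $G$ has index at most $\eps$.

By the implicit function theorem, elements of $\sR$ expand at our point as power series in $\tau^{(i)}:=t^{(i)}-t(n_i)$. As $P_0$ divides $G$, its index is also at most $\eps$. Let $\tau^\kappa$ be a monomial of least weight in $P_0$. Then
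\begin{equation}\label{eq:kappa}
\sum|\kappa_i|\,p_{n_i}^2=H\sum|\kappa_i|/d_i\le Ce\eps H.
\end{equation}
Let $\gamma_\mu$ be the coefficient of $\tau^\kappa$ in $P_\mu=P_0\cdot(Q_\mu/Q_0)^e$. By minimality, $\gamma_\mu/\gamma_0$ is the value of $(Q_\mu/Q_0)^e$ at $\tau=0$. Therefore
\begin{equation}\label{eq:below}
h(\gamma_0:\dots:\gamma_q)=e\,h\bigl(\iota(s_1x_{n_1},\dots,s_mx_{n_m})\bigr)\ge eH\bigl(\hh_\Theta(u,\dots,u)-C\eps\bigr).
\end{equation}

{\bf Step 4: an upper bound.}
We use the standard Eisenstein estimate. In the $i$-th factor write $T_i=\theta(n_i)+z$. The equation $\phi_{n_i}=0$ becomes $z=E(\tau^{(i)},z)$. The polynomial $E$ has bounded degree, has coefficients of height at most $Cp_{n_i}^2$, and does not contain the monomials $1$ and $z$. By induction, a Taylor coefficient of $z$ of order $j$ is a polynomial of degree less than $2j$ in the coefficients of $E$, with nonnegative integer coefficients. These integers have sum at most $C^j$, because the solution converges when all coefficients of $E$ are replaced by $1$.

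So there are numbers $R_{i,\fp}\ge1$, indexed by the places of $K$, with the following two properties. First, the sum of the $\log R_{i,\fp}$ over all $\fp$, weighted as in the height, is at most $Cp_{n_i}^2$. Second, for each of the two coordinate vectors in the $i$-th factor, the Taylor coefficients of order $j$ have $\fp$-adic size at most $R_{i,\fp}^j$ times the $\fp$-adic norm of that vector at $\tau=0$.

Now expand the monomials of $P_\mu$. There are at most $C^{ed_1}$ of them, and at most $C^{ed_1}$ ways to distribute $\kappa$ among the factors of each. Summing over all places and using \eqref{eq:kappa}, we get
\begin{align*}
h(\gamma_0:\dots:\gamma_q)&\le h(P)+e\sum d_i\bigl(a\,h(y_{n_i})+b\,h_L(x_{n_i})\bigr)+C\sum|\kappa_i|p_{n_i}^2+Ced_1\\
&\le eH\bigl(ma\|\by\|+mb\|\bx\|+C\eps\bigr).
\end{align*}
Comparing with \eqref{eq:below} and letting $\eps\to0$ proves \eqref{eq:goal}.
\end{proof}

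\begin{proof}[Proof of Proposition~\ref{pro:ab}]
Put $\bx:=(x_n)$, $\by:=(y_n)$, $u:=u(\bx)\ne0$ and $D:=[W]$. Let $Y$ and $V$ be the loci of $\bx$ and $(\bx,\by)$. For $m\ge2$, let $\Delta$ be the pull-back of an ample divisor under the difference map
$$X^m\to X^{m-1},\qquad(z_1,\dots,z_m)\mapsto(z_2-z_1,\dots,z_m-z_1).$$
It is nef, and $\hh_\Delta(u,\dots,u)=0$.

{\bf Step 1: $Y$ is a coset.}
The identity component $B$ of the stabilizer of $Y$ is an abelian subvariety, hence is defined over $K$. Let $\pi:X\to X/B$ be the projection. The locus $Y'$ of $\pi(\bx)$ has finite stabilizer. Suppose that $\dim Y'>0$. The fiber through $(z_i)$ of the difference map on $(Y')^m$ is isomorphic to $\bigcap(Y'-z_i)$, which is finite for large $m$ and suitable $z_i$. So this map is generically finite onto its image. Apply Lemma~\ref{lem:vojta} to $\pi(\bx)$ with $N=1$, with $\Theta'$ the analogue of $\Delta$ on $(X/B)^m$, and with $\Theta''$ a small ample class. It gives $\pi(u)=0$. So $\pi(\bx)$ is defined over $F$, a contradiction.

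Hence $\pi(\bx)$ is an $F$-point, $Y$ is the fiber of $\pi$ over it, and $u\in B(K)\otimes\R$. In particular $b:=\dim B\ge1$. We identify classes on $Y$ with classes on $B$.

Let $r$ and $\delta$ be the dimension and degree of the generic fiber of $V\to Y$. Let $Z_j\in H^{2j}(B(\C),\Q)$ be the push-forward of $\delta^{-1}\xi^{r+j}\cdot V_n$, with $V_n$ as in the proof of Lemma~\ref{lem:vojta}. Then $Z_0=1$, and $Z_1$ is the class of an effective $\Q$-divisor defined over $K$. Fix a rational $\eta>0$. The class
$$M:=Z_1/(r+1)+\eta L|_B$$
is ample. By Poincar\'e reducibility, it is the restriction of a $\Q$-divisor class on $X$ defined over $K$.

{\bf Step 2: we have $D\cdot M^{b-1}<N^2M^b$ on $B$.}
Since $(x_n)$ is generic, $K(\bx)=K(X)$, and $Y$ is the base change to $F$ of the generic fiber of $\pi$. Let $\Omega:=\overline F$, and let $\sG$ be the group of automorphisms of $\overline{\Omega(Y)}$ that fix $K(X)$ pointwise and preserve $\Omega$. It contains the absolute Galois group of $\Omega(Y)$ and lifts of all automorphisms of $\Omega$ over $K(X/B)$. So its fixed field is $K(X)$. It also preserves $\deg_M$.

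By Lemma~\ref{lem:span}, the points of height at most $Z_1\cdot M^{b-1}$ are dense in the geometric generic fiber of $V\to Y$. The linear span of these points and their $\sG$-conjugates is defined over $K(X)$. A linear form over $K(X)$ vanishes on this span if and only if it lies in $W$. So the annihilator of $W$ has a basis of points of height at most $Z_1\cdot M^{b-1}$. The base locus of the Pl\"ucker map of $W$ has codimension at least $2$ in $X$, and hence also in the generic fiber of $\pi$. Therefore
$$D\cdot M^{b-1}=\deg_M(W)\le N\,Z_1\cdot M^{b-1}<N(r+1)M^b\le N^2M^b.$$

{\bf Step 3: verification of \eqref{eq:cond}.}
Put $\gamma:=1/(dN^2)$, $\Theta':=\eta\sum L_i+\Lambda\Delta$ and $\Theta'':=\gamma\sum D_i$, where $\Lambda$ is a positive integer. Condition \eqref{eq:cond} says that $\Pi(0)>\Pi'(0)$, where
$$\Pi(z):=\int_{V^m}\exp(\sN+z\Theta'').$$
Push this integral forward to $B^m$. There $\Delta^{(m-1)b}$ is a positive multiple of the class of the diagonal, and higher powers of $\Delta$ vanish. So $\Pi$ has degree at most $(m-1)b$ in $\Lambda$. Up to a positive factor independent of $z$, the coefficient of $\Lambda^{(m-1)b}$ is
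$$\int_B\Bigl(\sum_{j\ge0}\frac{r!\,Z_j}{(r+j)!}\Bigr)^m\exp(m\eta L+mz\gamma D)=\frac{m^b}{b!}\Bigl((M+z\gamma D)^b+O(1/m)\Bigr).$$
The estimate holds coefficientwise in $z$ as $m\to\infty$. To see it, write the integrand as $\exp\bigl(m(M+z\gamma D+\cdots)\bigr)$, where the omitted classes have codimension at least $2$ and do not depend on $m$.

By Step 2, $M^b>b\gamma\,D\cdot M^{b-1}$. So \eqref{eq:cond} holds if we take first $m$ and then $\Lambda$ large. Lemma~\ref{lem:vojta} gives $\gamma\hh_D(u)\le\|\by\|+\eta\hh_L(u)$. Letting $\eta\to0$ proves the proposition.
\end{proof}

\subsection{The case of number fields}

Let $g$ be an isogeny of $X$ with no root of unity among its eigenvalues. We call $(X,g,x)$ \emph{admissible} if $\OO_g(x)$ is generic and either all eigenvalues are positive real numbers or $x$ satisfies (b).

\begin{pro}\label{pro:nf}
For all $d,N,\nu$ there is $\omega=\omega(d,N,\nu)$ with the following property. If $(X,g,x)$ is admissible over a number field $K$, with $\dim X\le d$ and $[K:\Q]\le\nu$, then the zero set of each $K(X)$-recurrent sequence of order at most $N$ is eventually periodic with period $\omega$.
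\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:nf}]
We use induction on $d$. For $d=0$ this is the Skolem-Mahler-Lech theorem. The period is bounded because a root of unity which is a ratio of characteristic roots has degree at most $N^2\nu$. Now let $\dim X\ge1$.

Let $T$ be an invertible endomorphism of a finite-dimensional real normed space, with spectral radius $\lambda$. By the Jordan form, there is $e\ge0$ such that
\begin{equation}\label{eq:jordan}
T^n/(n^e\lambda^n)=\sum_\zeta\zeta^nT_\zeta+o(1).
\end{equation}
The sum is finite and nonempty, $|\zeta|=1$, and the nonzero operators $T_\zeta$ commute with $T$ and have images in distinct complex eigenspaces.

Apply this to $g$ acting on $\R[g]x\subseteq X(K)\otimes\R$. This space is defined over $\Q$, so $\lambda>1$ by Kronecker's theorem. As $x$ is a cyclic vector, we get $h_n\asymp n^{2e}\lambda^{2n}$. So $(h_n)$ grows geometrically. Define
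$$w(\varphi):=\limsup_{n\to\infty}\hh_{[\varphi]}(x_n)/h_n.$$
Property (W1) holds because effective classes have nonnegative height. Property (W2) holds because $[\sigma\varphi]=g^*[\varphi]$, so that $\hh_{[\sigma\varphi]}(x_n)=\hh_{[\varphi]}(x_{n+1})$. Property (W3) follows from Proposition~\ref{pro:ab} once we have a constant $C$ with
\begin{equation}\label{eq:limsup}
\limsup_n\hh_D(x_n)/h_n\le C\liminf_n\hh_D(x_n)/h_n\quad\text{for all nef }D.
\end{equation}
If the eigenvalues are positive, only $\zeta=1$ occurs in \eqref{eq:jordan}, and the sequence in \eqref{eq:limsup} converges.

Assume (b). For a nonzero nef class $D\in\NS(X)_\R$, every point at which $\hh_D$ vanishes lies in a torsion translate of a proper abelian subvariety \cite[Theorem 1]{KS}. So $\hh_D(x)>0$, and by compactness $\hh_D(x)\asymp|D|$ on the nef cone, for any norm $|\cdot|$. With $T:=g^*$ acting on $\NS(X)_\R$, this gives $\hh_D(x_n)\asymp|T^nD|$. It also gives $h_n\asymp|T^n|$, because $L$ is interior to the $T$-stable nef cone. By \eqref{eq:jordan}, both limits in \eqref{eq:limsup} are comparable to $\max_\zeta|T_\zeta D|$. This proves (W3).

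Write $\sF_w=K(R_1,\dots,R_s)$ and $\varphi:=(1:R_1:\dots:R_s)$. Then $w(\varphi)=0$, so $[\varphi]$ is not ample. Hence the identity component $B$ of the group of translations fixing $\varphi$ is nonzero; it is defined over $K$. For $R\in\sF_w$ the function $R\circ g$ is $B$-invariant, so $R$ is $g(B)$-invariant. Thus $g(B)=B$. The induced system on $X/B$ is admissible, and $\sF_w\subseteq K(X/B)$. By Proposition~\ref{pro:descent}, we may take $\omega(d,N,\nu):=\omega(d-1,2^N,\nu)$.
\end{proof}

\subsection{The general case}\label{sub:gen}

By Faltings' theorem \cite{Fal94}, the Zariski closure of any subset of a finitely generated subgroup of $X$ is a finite union of cosets of abelian subvarieties. Hence:
\begin{itemize}
\item[(F)] $\OO_g(x)$ fails to be generic if and only if some nonzero endomorphism of $X$, over the algebraic closure, takes the same value at $x_n$ for infinitely many $n$.
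\end{itemize}

\begin{pro}\label{pro:fg}
If $(X,g,x)$ is admissible over a finitely generated field $K$, then every $K(X)$-recurrent sequence $a$ has an eventually periodic zero set.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:fg}]
We may assume that all endomorphisms of $X$ are defined over $K$. Let $\sU$ contain $Z(a)$. For each progression $c+l\N_0\in\sU$, the sequence $(a_{c+ln})_n$ is $K(X)$-recurrent for the admissible system $(X,g^l,x)$. Choose the progression so that its order $N$ is minimal. By Lemma~\ref{lem:ultra}, it suffices to show that $N=0$.

Suppose that $N\ge1$. After reindexing, we may assume that the chosen progression is $\N_0$. Put $y:=(a,\sigma a,\dots,\sigma^{N-1}a)^t$ and write
$$(\sigma^{c+il}a)_{0\le i<N}=T_{c,l}\,y,$$
where $T_{c,l}$ is a square matrix over $K(X)$. By minimality, $T_{c,l}$ is invertible whenever $c+l\N_0\in\sU$. In particular $\sigma y=Ay$ with $A:=T_{1,1}$ invertible.

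Spread out $(X,g,x)$ to an abelian scheme over a smooth $\Q$-variety $S$ with function field $K$. Call a closed point $s$ \emph{good} if every geometric endomorphism of $X_s$ comes from $X$ and specialization is injective on $\End(X)x$. Masser \cite{Mas89,Mas96} proved that the points of a given bounded degree and of height at most $t$ which are not good lie on a hypersurface, not containing $S$, of degree polynomial in $t$. This fails for the preimages of the rational points under a dominant generically finite map from $S$ to an affine space. So for some $\nu$ the good points of degree at most $\nu$ are Zariski dense. By (F), the specialized system at a good point is admissible.

Let $\omega:=\omega(\dim X,N,\nu)$, and choose $c$ with $c+\omega\N_0\in\sU$. Choose a good $s$ of degree at most $\nu$ such that $A$ and $T:=T_{c,\omega}$ are regular and invertible at the generic point of $X_s$. Since $S$ is smooth, there is a valuation ring $\OO$ of $K$ dominating $\OO_{S,s}$ with the same residue field. The specialized orbit is generic, so $A(x_n)$ and $T(x_n)$ lie in $\GL_N(\OO)$ for all large $n$. After scaling $a$, the vectors $y_n$ therefore lie in $\OO^N$ and have nonzero reduction for all large $n$.

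The reduction $\bar a$ is recurrent of order at most $N$ for the specialized system, and it has infinitely many zeros in $c+\omega\N_0$. By Proposition~\ref{pro:nf}, it vanishes at all large elements of this progression. Thus $T(x_{\omega n})\,y_{\omega n}$ reduces to zero for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Assume (b). If $\psi(x_n)=\psi(x_{n'})$ for an endomorphism $\psi$ and $n<n'$, then $\psi\circ g^n\circ(g^{n'-n}-1)$ kills $x$, and so it vanishes. Hence $\psi=0$. By (F) the orbit is generic, and Proposition~\ref{pro:fg} and Lemma~\ref{lem:sml} apply.

Assume (a). Let $C$ be a coset of an abelian subvariety $B$ containing $x_n$ for infinitely many $n$, with $\dim B$ minimal. Since $g$ is \'etale, \cite{BGT} shows that $C$ contains all $x_{c+ln}$, $n\ge0$, for some $c$ and some even $l\ge2$. By minimality and Faltings' theorem, this subsequence is generic in $C$. So $g^l(C)=C$ and $g^l(B)=B$. As $g^l-1$ is an isogeny of $B$, the coset $C$ contains a fixed point of $g^l$. Taking it as origin makes $(C,g^l,x_c)$ admissible. The same holds for $(g^i(C),g^l,x_{c+i})$ with $0\le i<l$. The matrix of $f^l$ is regular along the orbit, so it restricts to these cosets. We conclude by applying Proposition~\ref{pro:fg} and Lemma~\ref{lem:sml} to each of them, or the Skolem-Mahler-Lech theorem if $B=0$.
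\end{proof}

\begin{rem}
We do not prove the conjecture for all skew-linear self-maps. When $g$ is an automorphism of $\P^1$, the heights $h_n$ do not grow geometrically and Proposition~\ref{pro:descent} does not apply; this case contains Rubel's question discussed in \cite{GX}. For a general polarized endomorphism in dimension at least $2$ we have not proved (W3). Finally, Theorem~\ref{thm:ab} leaves out points of proper algebraic subgroups when $g$ has nonreal eigenvalues, because \eqref{eq:limsup} can then fail.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103} (1991), 69--99.

\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell-Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

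\bibitem{GVF} I. Ben Yaacov, P. Destic, E. Hrushovski and M. Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem{Bom} E. Bombieri, \emph{The Mordell conjecture revisited}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1990), 615--640.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{GCD} \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.

\bibitem{Dang} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1268--1310.

\bibitem{Dill} G. A. Dill, \emph{Generalized Vojta-R\'emond inequality}, Int. J. Number Theory \textbf{16} (2020), 107--120.

\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

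\bibitem{Ev} J.-H. Evertse, \emph{An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma}, Acta Arith. \textbf{73} (1995), 215--248.

\bibitem{Fal91} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991), 549--576.

\bibitem{Fal94} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{GT} D. Ghioca and T. J. Tucker, \emph{Periodic points, linearizing maps, and the dynamical Mordell-Lang problem}, J. Number Theory \textbf{129} (2009), 1392--1403.

\bibitem{GX} D. Ghioca and J. Xie, \emph{The Dynamical Mordell-Lang Conjecture for skew-linear self-maps}, with an appendix by M. Wibmer, arXiv:1803.03871.

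\bibitem{Hu} H. Hu, \emph{Dynamical Mordell-Lang conjecture for endomorphisms of $\mathbb G_m\times\A^1$}, arXiv:2612.50237.

\bibitem{KS} S. Kawaguchi and J. H. Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Mas89} D. W. Masser, \emph{Specializations of finitely generated subgroups of abelian varieties}, Trans. Amer. Math. Soc. \textbf{311} (1989), 413--424.

\bibitem{Mas96} D. W. Masser, \emph{Specializations of endomorphism rings of abelian varieties}, Bull. Soc. Math. France \textbf{124} (1996), 457--476.

\bibitem{Mat} Y. Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

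\bibitem{MW} Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{MX} Y. Matsuzawa and J. Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, arXiv:2409.06160.

\bibitem{Mor} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. \textbf{140} (2000), 101--142.

\bibitem{Rem} G. R\'emond, \emph{Sur le th\'eor\`eme du produit}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 287--302.

\bibitem{Voj} P. Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. \textbf{133} (1991), 509--548.

\bibitem{XieA2} J. Xie, \emph{The dynamical Mordell-Lang conjecture for polynomial endomorphisms of the affine plane}, Ast\'erisque \textbf{394} (2017).

\bibitem{XieRec} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

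\bibitem{XY} J. Xie and S. Yang, \emph{Height arguments toward the dynamical Mordell-Lang problem in arbitrary characteristic}, arXiv:2504.01563.

\bibitem{XYZ} J. Xie, S. Yang and A. Zheng, \emph{Dynamical Mordell-Lang conjecture for split self-maps of affine curve times projective curve}, arXiv:2602.08608.

\end{thebibliography}

\end{document}
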